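\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Reff}{R_{\mathrm{eff}}}

\title{Collisions of random walks and volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp volume growth criterion for infinitely many collisions of random walks. Let $\Vol(r)$ be the volume of the ball of radius $r$ around a fixed vertex. On every infinite, connected, locally finite graph with $\sum_r \log r/\Vol(r)=\infty$, two independent simple random walks with a common starting point collide infinitely often almost surely. On trees of bounded degree without leaves this condition is also necessary, with no symmetry or regularity assumption. For three walks, both statements hold with the series $\sum_r r/(\Vol(r)^2\log r)$. The proofs rest on a series test which is necessary and sufficient for infinitely many collisions on an arbitrary recurrent graph.
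\end{abstract}

\maketitle

\section{Introduction}

This article is about how the geometry of a graph decides whether independent random walks on it keep meeting. All graphs $G=(V,E)$ below are infinite, connected and locally finite. One says that $G$ has the \textit{infinite collision property} if two independent discrete-time simple random walks with a common starting point are almost surely at the same vertex at infinitely many times. It has the \textit{finite collision property} if almost surely there are only finitely many such times.
\medskip

On a transitive graph the infinite collision property is the same as recurrence. Krishnapur and Peres~\cite{KP} discovered that the two notions differ in general: the tree obtained by attaching an infinite line to each site of $\ZZ$ is recurrent and has the finite collision property. Barlow, Peres and Sousi~\cite{BPS} then located the transition between the two behaviors in a one-parameter family of combs and in a one-parameter family of spherically symmetric trees. De Ambroggio, Nitzschner and Scali~\cite{DNS}, whose work is our starting point, did so for combs over $\ZZ^2$, over pre-fractal graphs and over percolation clusters. These results rely on heat kernel estimates tailored to the family at hand. As Croydon, Shiraishi and Watanabe point out~\cite[Section 1]{CSW}, a convenient necessary and sufficient condition for the infinite collision property has been lacking.
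\medskip

We give a necessary and sufficient series test on all recurrent graphs, and use it to determine how slowly a graph must grow for infinitely many collisions to be unavoidable. We then show that on trees of bounded degree without leaves, volume growth alone decides the problem.
\medskip

To state the results, fix $o\in V$. Let $\Vol(r)$ be the sum of the degrees of the vertices within distance $r$ of $o$, and let $p_n(x,y)=\PP_x(X_n=y)/\deg(y)$ be the heat kernel of the simple random walk $X$. Theorem~\ref{thm:slow} asserts that
\begin{equation}\label{eq:intro-slow}
\begin{minipage}{0.8\textwidth}
every graph satisfying
\[
\sum_{r\ge2}\frac{\log r}{\Vol(r)}=\infty,\quad\text{or more generally}\quad
\sum_{n\ge2}\frac{\log n}{\sqrt n}\,p_{2n}(o,o)=\infty,
\]
has the infinite collision property.
\end{minipage}
\end{equation}
Nothing is assumed about the degrees, or about balls centered at other vertices. For instance, $\Vol(r)\le Cr\log^2r\,\log\log r$ for large $r$ is enough. In the other direction, we prove in Theorem~\ref{thm:thin} that
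\begin{equation}\label{eq:intro-trees}
\begin{minipage}{0.8\textwidth}
a tree of bounded degree without leaves has the infinite collision property if $\sum_{r\ge2}\log r/\Vol(r)=\infty$, and the finite collision property otherwise.
\end{minipage}
\end{equation}
Here a leaf is a vertex of degree one other than $o$. The same holds for a larger class of graphs, which we call \textit{thin}, and which contains every graph of bounded degree that is roughly isometric to such a tree. Thus only the number of vertices in each generation matters, and not where the tree branches. Recurrence behaves differently: there are recurrent trees without leaves of exponential growth, and transient ones of polynomial growth, see~\cite{LP}. It also follows that the volume condition in~\eqref{eq:intro-slow} cannot be weakened (Corollary~\ref{cor:sharp}).

For simultaneous collisions of three walks, Theorem~\ref{thm:triple} shows that
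\begin{equation}\label{eq:intro-triple}
\begin{minipage}{0.8\textwidth}
every graph with $\sum_{r\ge2}r/(\Vol(r)^2\log r)=\infty$ has the infinite triple collision property. A tree of bounded degree without leaves for which this series converges has the finite triple collision property.
\end{minipage}
\end{equation}
Four walks collide finitely often on every graph of bounded degree~\cite[Remark 2.3]{CDA}. Hence \eqref{eq:intro-trees} and~\eqref{eq:intro-triple} settle the collision problem on these trees for any number of walks.
\medskip

Behind these results is a general criterion. Let $H_o^+$ be the first positive time at which $X$ visits $o$, and put
\[
K(x,y)=\sum_{n\ge0}\PP_x(X_n=y)^2,\qquad K^\circ(x,y)=\sum_{n\ge0}\PP_x(X_n=y,\ n<H_o^+)^2 .
\]
In Theorem~\ref{thm:general} we show that
\begin{equation}\label{eq:intro-general}
\begin{minipage}{0.8\textwidth}
a recurrent graph has the infinite collision property if and only if there is a weight $w:V\to[0,\infty)$ such that
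\[
\sup_{x\in V}\sum_{y\in V}K^\circ(x,y)w(y)<\infty\quad\text{and}\quad\sum_{y\in V}K(o,y)w(y)=\infty .
\]
\end{minipage}
\end{equation}
The same holds for any number of walks. To apply~\eqref{eq:intro-general} one still has to find a weight, and we do not claim a purely geometric characterization for all graphs. In particular, the assumption on leaves in~\eqref{eq:intro-trees} cannot be dropped: the comb over $\ZZ$ with a tooth of length $|x|$ at $x$ has quadratic growth and the infinite collision property~\cite{BPS}.
\medskip

\textbf{Related work.} The closest earlier result is the theorem of~\cite{BPS} on the binary spherically symmetric tree whose segments in generation $j$ have length $2^{2^{\beta j}}$. This tree has the infinite collision property exactly when $\beta\ge1/2$. Its volume is of order $r(\log r)^{1/\beta}$, so that theorem is a special case of~\eqref{eq:intro-trees}, and~\eqref{eq:intro-slow} shows that the exponent found there is extremal among all graphs. As far as we know, the best conclusion previously available from volume alone came from recurrence of the pair of walks. The classical volume test gives this when $\sum_r r/\Vol(r)^2=\infty$, which allows growth of about $r\sqrt{\log r}$.

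General sufficient conditions for the infinite collision property are the Green kernel criterion of~\cite{BPS}, and the theorem of Hutchcroft and Peres~\cite{HP} on recurrent reversible random graphs. Combs with finite teeth are studied in~\cite{CWZ,BPS,CC,DNS,DNNS}, and triple collisions on particular graphs in~\cite{CC,CDA,CSW,DNNS}. The theorem of Benjamini, Pemantle and Peres~\cite{BPP}, applied to the diagonal of $V\times V$, characterizes the infinite collision property by an asymptotic Martin capacity. Astoquillca~\cite{Ast2} used it to prove that discrete and constant-speed continuous time give the same answer on graphs of bounded degree. That characterization asks for a sequence of measures which escape to infinity with bounded energy. In~\eqref{eq:intro-general} a single series has to diverge, however slowly, and this is what lets us reach the critical growth.
\medskip

\textbf{Strategy of the proof.} On a recurrent graph the expected number of collisions of two walks is always infinite, so it cannot decide the question. We count something else. Cut time into \textit{rounds} at the moments when one of the walks visits $o$, and let $\cN$ be the number of rounds containing a collision. We show that $\cN$ is almost surely finite if and only if its mean is finite. The proof combines the decomposition at the last collision, used in~\cite{HP}, with H\"older's inequality. For two walks this exploits the positive definiteness of a two-particle function, an idea familiar from Liggett's work on symmetric exclusion~\cite[Chapter VIII]{Lig}. After this step no second moment estimates are needed.

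To prove~\eqref{eq:intro-slow} we bound the mean of $\cN$ from below. As in the first moment computations of~\cite{KP,BPS}, two colliding paths can be joined into a single path. Doing this within a round gives, for each time scale, a lower bound on the probability that the round contains a collision. An elementary inequality allows us to add the contributions of the different scales, which gains the logarithm in~\eqref{eq:intro-slow}. The resulting bound involves only the spectral measure at $o$, and we analyze it without assuming any regularity of this measure.

For the converse we follow~\cite{KP,BPS} in discounting a collision by the number of further collisions that it is likely to trigger. In place of pointwise heat kernel bounds we use an isoperimetric inequality, which says that a function of small energy on a tree without leaves has little mass near the branch points.
\medskip

\textbf{Organization and conventions.} Section~\ref{sec:notation} contains notation and standard estimates. The general criterion is proved in Section~\ref{sec:general}, statement~\eqref{eq:intro-slow} in Section~\ref{sec:slow}, and statement~\eqref{eq:intro-trees} in Section~\ref{sec:thin}. Section~\ref{sec:triple} treats three walks. In Appendix~\ref{app} we check that our examples are thin.

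The letters $c,C$ denote positive finite constants whose values may differ between occurrences. They may depend on the graph and on $o$, but on no other parameter. We write $A\asymp B$ for $cB\le A\le CB$, and use the conventions $0^0=1$ and $0\cdot\infty=0$.

\section{Notation and preliminary results on random walks}\label{sec:notation}

Here we fix notation and record some standard estimates, for which~\cite{Bar,LP} are general references. We then put the series from the introduction into dyadic form.
\medskip

\textbf{Graphs.} We write $d$ for the graph distance, $B(x,r)$ for closed balls, and $\Vol(x,r)=\sum_{y\in B(x,r)}\deg(y)$, so that $\Vol(r)=\Vol(o,r)$. The set of edges with exactly one endpoint in $A\subseteq V$ is denoted by $\partial A$. The space $\ell^2$ has inner product $\langle f,f'\rangle=\sum_xf(x)f'(x)\deg(x)$ and norm $\|\cdot\|$. The transition operator $P$ of the walk is a self-adjoint contraction on $\ell^2$, and
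\[
\cE(f)\coloneqq\sum_{\{x,y\}\in E}(f(x)-f(y))^2=\langle(I-P)f,f\rangle .
\]
By the Cauchy--Schwarz inequality, for $f\in\ell^2$ and $t>0$,
\begin{equation}\label{eq:grad}
\sum_{\{x,y\}\in E}|f(x)^2-f(y)^2|\le\sqrt{2\cE(f)}\,\|f\|\le\sqrt t\,\big(\cE(f)+t^{-1}\|f\|^2\big).
\end{equation}

\textbf{Heat kernels and Green kernels.} Let $H_o$ be the first time $n\ge0$ with $X_n=o$. With $\delta_x=\one_{\{x\}}/\deg(x)$ we have $p_n(x,\cdot)=P^n\delta_x$. Hence $p_{2n}(x,x)=\|P^n\delta_x\|^2$ is non-increasing in $n$, and $p_{2n+1}(x,x)\le p_{2n}(x,x)$. The same holds for the heat kernel $p^B_n$ of the walk killed on leaving $B\subsetneq V$. If $B$ is finite or $G$ is recurrent, then $\sum_np_n^B(x,x)$ is the effective resistance $\Reff(x,B^c)$, and therefore
\begin{equation}\label{eq:res}
\tfrac12\Reff(x,B^c)\le\sum_{n\ge0}p^B_{2n}(x,x)\le\Reff(x,B^c)\le d(x,B^c),\qquad x\in B .
\end{equation}
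For integers $t\ge0$ and for $\lambda\in(0,1]$ define
\[
\Gamma_t(x)\coloneqq\sum_{n=0}^tp_{2n}(x,x),\qquad g_\lambda(x,y)\coloneqq\sum_{n\ge0}(1-\lambda)^np_{2n}(x,y).
\]

\begin{lem}\label{lem:basic}
For all $x,y\in V$, integers $t,r\ge1$, $n\ge0$, and $\lambda\in(0,1]$,
\begin{gather}
\Gamma_t(x)\asymp g_{1/t}(x,x)\asymp\sup_{0\ne f\in\ell^2}\frac{f(x)^2}{\cE(f)+t^{-1}\|f\|^2},\label{eq:var}\\
\Gamma_t(x)\le C\sqrt t,\qquad g_\lambda(x,x)\le\frac C{\sqrt\lambda},\qquad p_n(x,y)\le\frac C{\sqrt{n+1}},\label{eq:upper}\\
\Gamma_{r^2}(x)\ge\frac{c\,r^2}{\Vol(x,r)}.\label{eq:lower}
\end{gather}
\end{lem}

\begin{proof}
Since $f(x)=\langle f,\delta_x\rangle$, the supremum in~\eqref{eq:var} equals
\[
\big\langle((1+t^{-1})I-P)^{-1}\delta_x,\delta_x\big\rangle=\sum_{n\ge0}(1+t^{-1})^{-n-1}p_n(x,x).
\]
Each odd term is at most the preceding even term. Both comparisons in~\eqref{eq:var} now follow from the monotonicity of $p_{2n}(x,x)$.

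A function $f\in\ell^2$ tends to zero along an infinite self-avoiding path from $x$, so $f(x)^2$ is at most the left side of~\eqref{eq:grad}. Together with~\eqref{eq:var} this gives the first two bounds in~\eqref{eq:upper}. For the third, put $m=\lfloor n/2\rfloor$ and use $p_n(x,y)\le\|P^m\delta_x\|\|P^m\delta_y\|$ and $p_{2m}(x,x)\le\Gamma_m(x)/(m+1)$. Finally, the function
\begin{equation}\label{eq:tent}
f=(1-d(x,\cdot)/r)_+\quad\text{satisfies}\quad\cE(f)\le\Vol(x,r)/r^2,\quad\|f\|^2\le\Vol(x,r),
\end{equation}
which gives~\eqref{eq:lower}.
\end{proof}

\textbf{Quantities at the root.} We abbreviate
\[
a_n\coloneqq p_{2n}(o,o),\qquad\Gamma_t\coloneqq\Gamma_t(o),\qquad g(\lambda)\coloneqq g_\lambda(o,o).
\]
Let $\rho$ be the spectral measure of $I-P^2$ associated with $\delta_o$. It is a finite measure, carried by $(0,1]$ because $a_n\to0$, and
\begin{equation}\label{eq:spectral}
a_n=\int(1-\mu)^n\rho(d\mu),\qquad g(\lambda)=\int\frac{\rho(d\mu)}{\lambda+\mu-\lambda\mu}.
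\end{equation}
For integers $k\ge0$ set
\[
b_k\coloneqq2^{-k}g(4^{-k}),\qquad v_k\coloneqq\frac{2^k}{\Vol(2^k)}.
\]
By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:bv}
b_k\asymp2^{-k}\Gamma_{4^k}\qquad\text{and}\qquad c\,v_k\le b_k\le C .
\end{equation}

\begin{lem}\label{lem:series}
Let $s\in\{0,1\}$. In each of the following pairs, the two series converge or diverge together:
\begin{align*}
&\sum_{n\ge2}\frac{a_n\log n}{\sqrt n}\ \text{ and }\ \sum_{k\ge0}(k+1)b_k;
&&\sum_{r\ge2}\frac{\log r}{\Vol(r)}\ \text{ and }\ \sum_{k\ge0}(k+1)v_k;\\
&\sum_{n\ge2}\frac{a_n^2}{\log^sn}\ \text{ and }\ \sum_{k\ge0}\frac{b_k^2}{(k+1)^s};
&&\sum_{r\ge2}\frac r{\Vol(r)^2\log r}\ \text{ and }\ \sum_{k\ge0}\frac{v_k^2}{k+1}.
\end{align*}
\end{lem}

\begin{proof}
For the volume series, group the terms with $2^k\le r<2^{k+1}$ and use the monotonicity of $\Vol$. In the same way, the monotonicity of $a_n$ gives the other two statements with $\beta_k\coloneqq2^ka_{4^k}$ in place of $b_k$. By~\eqref{eq:bv} and monotonicity again,
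\[
c\,\beta_k\le b_k\le C2^{-k}+C\sum_{j=0}^k2^{j-k}\beta_j,\qquad\text{and so}\qquad b_k^2\le C4^{-k}+C\sum_{j=0}^k2^{j-k}\beta_j^2 .
\]
Summing over $k$ with the respective weights shows that $\beta_k$ may be replaced by $b_k$.
\end{proof}

\section{Collisions on general recurrent graphs}\label{sec:general}

In this section we consider $q\ge2$ independent walks $X^1,\dots,X^q$. A \textit{collision} is a time at which all of them are at the same vertex. We write $\PP_{\mathbf y}$ for their law when they start from $\mathbf y\in V^q$, and $\bar x=(x,\dots,x)$. The \textit{infinite} and \textit{finite $q$-collision properties} are defined as for $q=2$. Each configuration $\bar x$ is reached from $\bar o$ with positive probability, so by the Markov property it is enough to verify either property under $\PP_{\bar o}$. For $w:V\to[0,\infty)$ put
\[
K_qw(x)\coloneqq\sum_{n\ge0}\sum_{y\in V}\PP_x(X_n=y)^qw(y),\qquad
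K_q^\circ w(x)\coloneqq\sum_{n\ge0}\sum_{y\in V}\PP_x(X_n=y,\ n<H_o^+)^qw(y).
\]

Suppose that $G$ is recurrent. Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which at least one of the walks is at $o$. These times are almost surely finite. We call the intervals $[\sigma_i,\sigma_{i+1})$ \textit{rounds}, and denote by $\cN$ the number of rounds that contain a collision. Clearly $\cN$ is infinite exactly when there are infinitely many collisions.

\begin{thm}\label{thm:general}
Let $G$ be recurrent and $q\ge2$. The following are equivalent:
\begin{enumerate}
\item $G$ has the infinite $q$-collision property;
\item $\EE_{\bar o}[\cN]=\infty$;
\item there is $w:V\to[0,\infty)$ with $\sup_xK_q^\circ w(x)<\infty$ and $K_qw(o)=\infty$.
\end{enumerate}
If they fail, then $G$ has the finite $q$-collision property. Moreover, there are weights $w$ for which $K_q^\circ w$ is bounded away from $0$ and $\infty$, and for each such weight the three conditions are equivalent to $K_qw(o)=\infty$.
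\end{thm}

We begin with the zero-one law. For $q=2$ it is~\cite[Proposition 2.1]{BPS}; the excursion argument below is classical and is also used in~\cite{Ast2}.

\begin{lem}\label{lem:01}
A recurrent graph has either the infinite or the finite $q$-collision property.
\end{lem}

\begin{proof}
Under $\PP_{\bar o}$, let $\xi_i$ be the $q$-tuple formed by the $i$-th excursions from $o$ of the $q$ walks. The $\xi_i$ are i.i.d. Permuting finitely many of them changes each trajectory at finitely many times only. The Hewitt--Savage law thus applies to the event that there are infinitely many collisions.
\end{proof}

The next lemma is the key point. It says that a single walk placed at $o$ makes late collisions unlikely, wherever the other walks are. Call $\mathbf y\in V^q$ \textit{accessible} if it is visited with positive probability under $\PP_{\bar o}$.

\begin{lem}\label{lem:holder}
Suppose that $G$ has the finite $q$-collision property, and let $L_T$ be the event that there is a collision at some time $n\ge T$. If $\mathbf y$ is accessible and one of its coordinates is $o$, then
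\[
\PP_{\mathbf y}(L_T)\le\PP_{\bar o}(L_T)^{1/q}\qquad\text{for all }T\ge0.
\]
\end{lem}

\begin{proof}
Let $e(z)$ be the probability under $\PP_{\bar z}$ that there is no collision at a positive time. As $\mathbf y$ is accessible, the number of collisions is finite $\PP_{\mathbf y}$-almost surely. We decompose according to the time and place of the last one and apply H\"older's inequality:
\[
\PP_{\mathbf y}(L_T)=\sum_{n\ge T}\sum_{z}e(z)\prod_{i=1}^q\PP_{y_i}(X_n=z)
\le\prod_{i=1}^q\Big(\sum_{n\ge T}\sum_ze(z)\,\PP_{y_i}(X_n=z)^q\Big)^{1/q}.
\]
By the same decomposition, the $i$-th factor is $\PP_{\bar y_i}(L_T)^{1/q}$. One factor equals $\PP_{\bar o}(L_T)^{1/q}$, and the others are at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Clearly (1) implies (2). Suppose that (1) fails. By Lemma~\ref{lem:01}, $G$ has the finite $q$-collision property, so there is an integer $T$ with $\PP_{\bar o}(L_T)\le2^{-q}$. For $j\ge1$ let $\tau_j$ be the right endpoint of the $j(T+1)$-th round containing a collision, with $\tau_j=\infty$ if there is no such round. This is a stopping time. If it is finite, the configuration at time $\tau_j$ is accessible and has a coordinate at $o$. For $\tau_{j+1}$ to be finite there must be at least $T+1$ collisions from time $\tau_j$ on, and hence one at a time $n\ge\tau_j+T$. By Lemma~\ref{lem:holder} and the strong Markov property,
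\[
\PP_{\bar o}\big(\cN\ge(j+1)(T+1)\big)\le\tfrac12\,\PP_{\bar o}\big(\cN\ge j(T+1)\big).
\]
Therefore $\EE_{\bar o}[\cN]<\infty$, and (1) and (2) are equivalent.

Next let $w\ge0$, and give the weight $w(y)$ to each collision at $y$. The expected total weight under $\PP_{\bar o}$ is $K_qw(o)$. Given that the first collision of a round takes place at $x$, the expected weight collected in that round is $K_q^\circ w(x)$, by the strong Markov property. Summing over the rounds gives
\begin{equation}\label{eq:sandwich}
\EE_{\bar o}[\cN]\,\inf_xK_q^\circ w(x)\le K_qw(o)\le\EE_{\bar o}[\cN]\,\sup_xK_q^\circ w(x).
\end{equation}
Finally, let $w_*(y)$ be the probability under $\PP_{\bar y}$ that there is no collision at a time $0<n<\sigma_1$. Decomposing according to the last collision before $\sigma_1$ shows that $K_q^\circ w_*(x)=1$ for every $x$. Together with~\eqref{eq:sandwich}, this proves the remaining claims.
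\end{proof}

To prove finite collision properties we will use the following form of the first moment method of~\cite{KP,BPS}. It does not need recurrence.

\begin{lem}\label{lem:first}
Let $G$ be any graph. If there is $w:V\to[0,\infty)$ with $\inf_xK_qw(x)>0$ and $K_qw(o)<\infty$, then $G$ has the finite $q$-collision property.
\end{lem}

\begin{proof}
By the strong Markov property at the first collision from time $T$ on,
\[
\PP_{\bar o}(L_T)\,\inf_xK_qw(x)\le\sum_{n\ge T}\sum_y\PP_o(X_n=y)^qw(y).
\]
The right side tends to zero as $T\to\infty$.
\end{proof}

\section{Collisions on graphs of slow growth}\label{sec:slow}

We return to two walks, now denoted by $X$ and $Y$. The aim of this section is the following result.

\begin{thm}\label{thm:slow}
Let $G$ be any infinite, connected, locally finite graph. If
\begin{equation}\label{eq:return-test}
\sum_{n\ge2}\frac{\log n}{\sqrt n}\,p_{2n}(o,o)=\infty,
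\end{equation}
then $G$ has the infinite collision property. Condition~\eqref{eq:return-test} holds whenever
\begin{equation}\label{eq:volume-test}
\sum_{r\ge2}\frac{\log r}{\Vol(r)}=\infty .
\end{equation}
\end{thm}

The proof goes through the quantity
\begin{equation}\label{eq:J}
J\coloneqq\int_{(0,1]}g(\mu)\left(\int_\mu^1\frac{(1/g)'(\lambda)}{\sqrt\lambda}\,d\lambda\right)\rho(d\mu)\in[0,\infty].
\end{equation}
Note that $(1/g)'\ge0$, since $g$ is non-increasing. We first show that $\EE_{\bar o}[\cN]\ge cJ$, and then that~\eqref{eq:return-test} forces $J=\infty$.

\subsection{A lower bound for the number of rounds with a collision}

In this subsection $G$ is recurrent and bipartite. For $y\in V$ and $\lambda\in(0,1]$ define
\[
u(y)\coloneqq\PP_{(o,y)}(X_n=Y_n\text{ for some }0\le n<\sigma_1),\qquad
\varphi_\lambda(y)\coloneqq\sum_{n\ge0}(1-\lambda)^n\,\PP_y(H_o=2n).
\]
The function $\varphi_\lambda(y)$ is non-increasing in $\lambda$. As $G$ is bipartite, a walk which is at $o$ at an even time has $H_o$ even. The strong Markov property at $H_o$ therefore gives
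\begin{equation}\label{eq:phi}
g_\lambda(o,y)=g_\lambda(y,o)=g(\lambda)\varphi_\lambda(y).
\end{equation}

\begin{lem}\label{lem:one-scale}
For all $y\in V$ and $\lambda\in(0,1]$ we have $\sqrt\lambda\,\varphi_\lambda(y)\le Cu(y)$.
\end{lem}

\begin{proof}
Since $u(o)=\varphi_\lambda(o)=1$, we may assume $y\ne o$. Consider
\[
M\coloneqq\sum_{n\ge1}(1-\lambda)^n\,\frac{\one\{X_n=Y_n,\ n<\sigma_1\}}{\deg(X_n)}.
\]
Reversing paths gives, for $z\ne o$ and $n\ge1$,
\begin{equation}\label{eq:reverse}
\deg(o)\,\PP_o(X_n=z,\ n<H_o^+)=\deg(z)\,\PP_z(H_o=n).
\end{equation}
By independence, \eqref{eq:reverse} and the Markov property at time $n$,
\[
\EE_{(o,y)}[M]=\frac1{\deg(o)}\sum_{n\ge1}(1-\lambda)^n\sum_{z\ne o}\PP_y(X_n=z,\ n<H_o)\,\PP_z(H_o=n)=\frac{\varphi_\lambda(y)}{\deg(o)}.
\]
On the other hand, $M=0$ unless there is a collision before $\sigma_1$. Given that the first such collision takes place at $z$, the conditional mean of $M$ is at most
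\[
\sum_{m\ge0}(1-\lambda)^m\sum_{z'}\frac{\PP_z(X_m=z')^2}{\deg(z')}=g_\lambda(z,z)\stackrel{\eqref{eq:upper}}{\le}\frac C{\sqrt\lambda}.
\]
Hence $\EE_{(o,y)}[M]\le Cu(y)/\sqrt\lambda$, and the claim follows.
\end{proof}

We now use this bound at all scales $\lambda$ at once.

\begin{prop}\label{prop:J}
If $G$ is recurrent and bipartite, then $\EE_{\bar o}[\cN]\ge cJ$.
\end{prop}

\begin{proof}
A round begins at every time $2n$ with $X_{2n}=o$. Counting only these rounds, and then using~\eqref{eq:spectral} and~\eqref{eq:phi}, we get
\begin{equation}\label{eq:N-lower}
\begin{split}
\EE_{\bar o}[\cN]&\ge\sum_{n\ge0}\sum_y\PP_o(X_{2n}=o)\,\PP_o(X_{2n}=y)\,u(y)\\
&\ge\sum_y\deg(y)u(y)\sum_{n\ge0}a_n\,p_{2n}(o,y)
=\int g(\mu)\sum_y\deg(y)\,\varphi_\mu(y)\,u(y)\,\rho(d\mu).
\end{split}
\end{equation}
For $A,B\ge0$ one has
\[
\int_0^\infty\min\Big\{A^2,\frac{B^2}\lambda\Big\}\frac{d\lambda}{\sqrt\lambda}=4AB,
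\]
as is seen, when $AB>0$, by splitting the integral at $\lambda=B^2/A^2$. For $\mu\le\lambda\le1$, monotonicity and Lemma~\ref{lem:one-scale} give $\varphi_\lambda(y)\le\min\{\varphi_\mu(y),Cu(y)/\sqrt\lambda\}$. Consequently,
\begin{equation}\label{eq:scales}
\int_\mu^1\varphi_\lambda(y)^2\,\frac{d\lambda}{\sqrt\lambda}\le C\varphi_\mu(y)\,u(y).
\end{equation}
Next, for $0<\lambda<1$, the Chapman--Kolmogorov identity and $a_n\ge a_{n+1}$ yield
\[
\sum_y\deg(y)\,g_\lambda(o,y)^2=\sum_{n\ge0}(n+1)(1-\lambda)^na_n\ge\sum_{n\ge0}(n+1)(1-\lambda)^na_{n+1}=-g'(\lambda).
\]
By~\eqref{eq:phi} this says that $\sum_y\deg(y)\varphi_\lambda(y)^2\ge(1/g)'(\lambda)$. Multiply~\eqref{eq:scales} by $\deg(y)$, sum over $y$, and insert the result in~\eqref{eq:N-lower}.
\end{proof}

\subsection{Analysis of the spectral integral}

\begin{prop}\label{prop:real}
On any graph, $J<\infty$ implies $\sum_{k\ge0}(k+1)b_k<\infty$.
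\end{prop}

\begin{proof}
\textit{Step 1: discretization.} For $i,k\ge0$ put
\[
\gamma_k\coloneqq g(4^{-k})=2^kb_k,\qquad\eta_k\coloneqq1-\frac{\gamma_k}{\gamma_{k+1}},\qquad\alpha_i\coloneqq2^i\rho\big((4^{-i-1},4^{-i}]\big).
\]
By~\eqref{eq:spectral}, $g(\lambda)$ is non-increasing and $\lambda g(\lambda)$ is non-decreasing. Hence $\gamma_k\le\gamma_{k+1}\le4\gamma_k$ and $0\le\eta_k\le3/4$. Since $\lambda+\mu-\lambda\mu$ lies between $\max\{\lambda,\mu\}$ and $2\max\{\lambda,\mu\}$, we also get from~\eqref{eq:spectral} that
\begin{equation}\label{eq:b-alpha}
b_k\asymp\sum_{i\ge0}2^{-|i-k|}\alpha_i,\qquad\text{and in particular}\qquad\alpha_k\le Cb_k .
\end{equation}
If $\mu\in(4^{-i-1},4^{-i}]$, then $g(\mu)\ge\gamma_i$, and the inner integral in~\eqref{eq:J} is at least
\[
S_i\coloneqq\sum_{k=0}^{i-1}2^k\Big(\frac1{\gamma_k}-\frac1{\gamma_{k+1}}\Big)=\sum_{k=0}^{i-1}\frac{\eta_k}{b_k}.
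\]
Therefore
\begin{equation}\label{eq:J-discrete}
\sum_{i\ge0}\alpha_ib_iS_i\le J .
\end{equation}

\textit{Step 2: a lower bound for $S_i$.} Let $\mathcal I\coloneqq\{i\ge1:\gamma_i\ge2^{i/2}\gamma_0\}$. The other indices are negligible, because
\begin{equation}\label{eq:negligible}
\alpha_i\le Cb_i\le C2^{-i/2}\qquad\text{for }i\notin\mathcal I .
\end{equation}
Let $i\in\mathcal I$. We have $\gamma_{\lfloor i/8\rfloor}\le2^{i/4}\gamma_0$ and $\log(\gamma_{k+1}/\gamma_k)\le\eta_k/(1-\eta_k)\le4\sqrt{\eta_k}$. It follows that
\[
\frac{i\log2}4\le\log\frac{\gamma_i}{\gamma_{\lfloor i/8\rfloor}}\le4\sum_{k=\lfloor i/8\rfloor}^{i-1}\sqrt{\eta_k}\le4\,S_i^{1/2}\Big(\sum_{k=\lfloor i/8\rfloor}^{i-1}b_k\Big)^{1/2},
\]
by the Cauchy--Schwarz inequality. Thus $S_i>0$ and
\begin{equation}\label{eq:S-lower}
\frac{i^2}{S_i}\le C\sum_{k=\lfloor i/8\rfloor}^{i-1}b_k,\qquad i\in\mathcal I .
\end{equation}

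\textit{Step 3: summation.} For $\theta\in[3/4,1)$ let $U(\theta)\coloneqq\sum_k(k+1)\theta^kb_k$. This is finite since $(b_k)$ is bounded. The constants below do not depend on $\theta$. From
\[
(k+1)\theta^k\le(i+1)\theta^i\,(1+|i-k|)(4/3)^{|i-k|},
\]
together with~\eqref{eq:b-alpha} and~\eqref{eq:negligible}, we obtain
\[
U(\theta)\le C\sum_{i\ge0}(i+1)\theta^i\alpha_i\le C+C\sum_{i\in\mathcal I}i\,\theta^i\alpha_i .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:J-discrete}, the bound $\alpha_i\le Cb_i$ and~\eqref{eq:S-lower},
\[
\Big(\sum_{i\in\mathcal I}i\,\theta^i\alpha_i\Big)^2\le J\sum_{i\in\mathcal I}\theta^{2i}\,\frac{\alpha_i}{b_i}\,\frac{i^2}{S_i}
\le CJ\sum_{i\ge1}\ \sum_{k=\lfloor i/8\rfloor}^{i-1}\theta^kb_k\le CJ\,U(\theta).
\]
In the last step we used that a given $k$ occurs for at most $8(k+1)$ values of $i$. Altogether $U(\theta)\le C+C\sqrt{J\,U(\theta)}$. As $U(\theta)$ is finite, this gives $U(\theta)\le C(1+J)$. Now let $\theta\uparrow1$.
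\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
By~\eqref{eq:bv} and Lemma~\ref{lem:series}, \eqref{eq:volume-test} implies~\eqref{eq:return-test}. Assume~\eqref{eq:return-test}. Then $\sum_na_n=\infty$, so $G$ is recurrent.

We may assume that $G$ is bipartite. If it is not, consider the graph on $V\times\{0,1\}$ in which $(x,0)$ and $(y,1)$ are adjacent when $\{x,y\}\in E$. This graph is connected and bipartite, and $(X_n,n\bmod2)$ is a simple random walk on it. Passing to it changes neither the numbers $a_n$ nor the collision times.

By Lemma~\ref{lem:series} we have $\sum_k(k+1)b_k=\infty$. Proposition~\ref{prop:real} gives $J=\infty$, and Proposition~\ref{prop:J} gives $\EE_{\bar o}[\cN]=\infty$. Theorem~\ref{thm:general} completes the proof.
\end{proof}

\section{Collisions on trees without leaves}\label{sec:thin}

We now prove a converse to Theorem~\ref{thm:slow}. Only two features of trees without leaves are needed, and we turn them into a definition. A graph $G$ is called \textit{thin} if it has bounded degree and there are a non-empty set $S\subseteq V$ and a constant $\kappa\ge1$ such that $h(x)\coloneqq d(x,S)$ satisfies the following conditions.
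\begin{equation}\tag{LG}\label{eq:LG}
\begin{minipage}{0.8\linewidth}
For all $x\in V$ and integers $1\le r\le h(x)/\kappa$, one has $\Vol(x,r)\le\kappa r$.
\end{minipage}
\end{equation}
\begin{equation}\tag{ISO}\label{eq:ISO}
\begin{minipage}{0.8\linewidth}
For all finite $A\subseteq V$ and $r\ge1$, one has $|\{x\in A:h(x)<r\}|\le\kappa r\,|\partial A|$.
\end{minipage}
\end{equation}
One should think of $S$ as the set of branch points. The following examples are verified in Appendix~\ref{app}.

\begin{prop}\label{prop:examples}
The following graphs are thin:
\begin{enumerate}
\item trees of bounded degree without leaves;
\item combs obtained from any graph of bounded degree by attaching a half-line, or a line, to every vertex;
\item graphs obtained from a non-amenable graph of bounded degree by replacing its edges with paths of arbitrary finite lengths;
\item graphs of bounded degree that are roughly isometric to a thin graph.
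\end{enumerate}
\end{prop}

\begin{thm}\label{thm:thin}
Let $G$ be thin. Then the infinite collision property, condition~\eqref{eq:return-test} and condition~\eqref{eq:volume-test} are equivalent. If they fail, then $G$ has the finite collision property.
\end{thm}

\subsection{Proof of the finite collision property}

Throughout this subsection $G$ is thin. Let $f\in\ell^2$. Apply~\eqref{eq:ISO} to the finite sets $\{f^2>s\}$, integrate over $s>0$, and use~\eqref{eq:grad}. This gives, for $r\ge1$,
\begin{equation}\label{eq:trace}
\sum_{x:\,h(x)<r}f(x)^2\le\kappa r\sum_{\{x,y\}\in E}|f(x)^2-f(y)^2|\le Cr\,\cE(f)^{1/2}\|f\| .
\end{equation}
Its first consequence reverses the inequality $cv_k\le b_k$, at the price of a change of scale which our series do not detect.

\begin{lem}\label{lem:reverse}
For all $k\ge0$ we have $b_k\le C\big(2^{-k/2}+v_{\lfloor k/2\rfloor}\big)$.
\end{lem}

\begin{proof}
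Let $r=2^{\lfloor k/2\rfloor}$, $t=4^k$ and $f\in\ell^2$. We have $h<Cr$ on $B(o,r)$, and $|B(o,r)|\ge c\Vol(r)$ since the degrees are bounded. By~\eqref{eq:trace} and~\eqref{eq:grad}, some $x\in B(o,r)$ satisfies
\[
f(x)^2\le\frac{Cr\sqrt t}{\Vol(r)}\big(\cE(f)+t^{-1}\|f\|^2\big).
\]
The Cauchy--Schwarz inequality along a shortest path from $o$ to $x$ gives $f(o)^2\le2f(x)^2+2r\cE(f)$. Hence $\Gamma_t\le Cr+Cr\sqrt t/\Vol(r)$ by~\eqref{eq:var}. Divide by $\sqrt t=2^k$ and use~\eqref{eq:bv}.
\end{proof}

The second consequence controls collisions close to $S$.

\begin{lem}\label{lem:near}
For all $n\ge1$ and $r\ge1$,
\[
\sum_{x:\,h(x)<r}p_n(o,x)^2\le Cr\,n^{-3/2}\,\Gamma_n .
\]
\end{lem}

\begin{proof}
Let $f=(I+P)P^n\delta_o$, so that $f\ge p_n(o,\cdot)$. Then $\|f\|^2\le4a_n\le4\Gamma_n/n$. By the spectral theorem,
\[
\cE(f)=\langle(I+P)(I-P^2)P^{2n}\delta_o,\delta_o\rangle\le2(a_n-a_{n+1}).
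\]
By~\eqref{eq:spectral} the differences $a_m-a_{m+1}$ are non-increasing in $m$. Hence $a_m\ge(n+1-m)(a_n-a_{n+1})$ for $m\le n$. Summing over $m$ gives $\cE(f)\le4\Gamma_n/n^2$. Now apply~\eqref{eq:trace}.
\end{proof}

A collision far from $S$ is typically followed by many others. We express this as follows.

\begin{lem}\label{lem:cluster}
The weight $w(x)\coloneqq1/(1+h(x))$ satisfies $\inf_xK_2w(x)>0$.
\end{lem}

\begin{proof}
If $h(x)<\kappa$, the term $n=0$ gives $K_2w(x)\ge w(x)\ge c$. Otherwise let $r=\lfloor h(x)/\kappa\rfloor\ge1$ and $B=B(x,r)$. On $B$ we have $h\le2h(x)$, and so $w\ge c/r$. Therefore
\[
K_2w(x)\ge\frac cr\sum_{n\ge0}\sum_{y\in B}p_n^B(x,y)^2\deg(y)=\frac cr\sum_{n\ge0}p^B_{2n}(x,x)\stackrel{\eqref{eq:res}}{\ge}\frac c{2r}\,\Reff(x,B^c).
\]
The test function~\eqref{eq:tent} and~\eqref{eq:LG} give $\Reff(x,B^c)\ge r^2/\Vol(x,r)\ge r/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
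In view of Theorem~\ref{thm:slow}, it is enough to prove the finite collision property when~\eqref{eq:volume-test} fails. In that case $\sum_k(k+1)v_k<\infty$ by Lemma~\ref{lem:series}, and hence $\sum_k(k+1)b_k<\infty$ by Lemma~\ref{lem:reverse}.

Let $w$ be as in Lemma~\ref{lem:cluster}, and let $n\ge2$. Split $V$ into the sets $\{2^j\le1+h<2^{j+1}\}$ with $1\le2^j\le\sqrt n$, and a remainder on which $w\le n^{-1/2}$. By Lemma~\ref{lem:near} and $a_n\le\Gamma_n/n$,
\[
\sum_xp_n(o,x)^2w(x)\le\sum_{j:\,1\le2^j\le\sqrt n}2^{-j}\,C\,2^{j+1}n^{-3/2}\Gamma_n+\frac{a_n}{\sqrt n}\le Cn^{-3/2}\,\Gamma_n\log n .
\]
By~\eqref{eq:bv}, the sum of the right side over $4^{k-1}<n\le4^k$ is at most $Ckb_k$. Since the degrees are bounded, $K_2w(o)\le C+C\sum_kkb_k<\infty$. Lemmas~\ref{lem:first} and~\ref{lem:cluster} finish the proof.
\end{proof}

\subsection{Consequences and sharpness}

The infinite collision property does not pass to subgraphs in general, as the comb inside $\ZZ^2$ shows. For thin graphs it does.

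\begin{cor}\label{cor:monotone}
If a thin graph $G$ has the infinite collision property, then so does every infinite connected subgraph of $G$, and every graph of bounded degree that is roughly isometric to $G$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:thin}, $G$ satisfies~\eqref{eq:volume-test}. In either of the new graphs, the ball of radius $r\ge1$ around a fixed vertex has volume at most $C\Vol(Cr)$. So the new graph satisfies~\eqref{eq:volume-test} too, and Theorem~\ref{thm:slow} applies.
\end{proof}

For $D\subseteq\ZZ$, let $\mathrm{Comb}(\ZZ,D)$ be the tree obtained by attaching a half-line to each site of $D$, and put $n_D(r)=1+|D\cap[-r,r]|$. With $o=0$ we have $\Vol(r)\le Cr\,n_D(r)$ and $\Vol(2r)\ge r\,n_D(r)$ for integers $r\ge1$. By Theorem~\ref{thm:thin},
\begin{equation}\label{eq:sparse}
\begin{minipage}{0.8\textwidth}
for every $D\subseteq\ZZ$, the graph $\mathrm{Comb}(\ZZ,D)$ has the infinite collision property if $\sum_{r\ge2}\log r/(r\,n_D(r))=\infty$, and the finite collision property otherwise.
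\end{minipage}
\end{equation}
For example, with teeth at the sites $\lfloor\exp(j^\beta)\rfloor$, $j\ge1$, where $\beta>0$, there are infinitely many collisions exactly when $\beta\ge1/2$. These combs show that~\eqref{eq:volume-test} is optimal.

\begin{cor}\label{cor:sharp}
Let $\ell:\{1,2,\dots\}\to[1,\infty)$ be non-decreasing. All graphs with $\Vol(r)=O(r\ell(r))$ have the infinite collision property if and only if $\sum_{r\ge2}\log r/(r\ell(r))=\infty$. When the series converges, there is a counterexample of the form $\mathrm{Comb}(\ZZ,D)$.
\end{cor}

\begin{proof}
If the series diverges, apply Theorem~\ref{thm:slow}. Otherwise build $D\subseteq\{1,2,\dots\}$ recursively, by putting $r$ into $D$ exactly when $n_D(r-1)+1\le\ell(r)$. Then $n_D(r)\le\ell(r)$, so $\Vol(r)\le Cr\ell(r)$. For a given $r$, either all sites of $(r,2r]$ belong to $D$, or one of them was rejected, and then $n_D(2r)+1>\ell(r)$. In both cases $n_D(2r)\ge\frac12\min\{r,\ell(r)\}$. Hence the series in~\eqref{eq:sparse} converges.
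\end{proof}

\begin{obs}
On graphs of bounded degree, the infinite and finite collision properties are the same in discrete time and in constant-speed continuous time~\cite[Theorem 1.1]{Ast2}. By duality with coalescing walks they determine the stationary measures of the voter model in which each site copies a uniformly chosen neighbor at rate one, see~\cite[Chapter V]{Lig} and~\cite{Ast1}. On a thin graph, the two consensus states are therefore the only extremal stationary measures of this model if and only if~\eqref{eq:volume-test} holds.
\end{obs}

\section{Collisions of three random walks}\label{sec:triple}

In this section $q=3$, and we speak of triple collisions.

\begin{thm}\label{thm:triple}
Consider the conditions
\[
\textup{(a)}\quad\sum_{r\ge2}\frac r{\Vol(r)^2\log r}=\infty,\qquad\qquad\textup{(b)}\quad\sum_{n\ge2}\frac{p_{2n}(o,o)^2}{\log n}=\infty .
\]
\begin{enumerate}
\item On every graph, \textup{(a)} implies \textup{(b)}, and \textup{(b)} implies the infinite triple collision property.
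\item Every graph of bounded degree with $\sum_np_{2n}(o,o)^2<\infty$ has the finite triple collision property.
\item On a thin graph, \textup{(a)}, \textup{(b)} and the infinite triple collision property are equivalent. If they fail, the graph has the finite triple collision property.
\end{enumerate}
\end{thm}

By (1) and (2), on any graph of bounded degree the return probabilities at one vertex decide the problem up to one logarithmic factor in the series. The combs of~\cite{CDA} with volume of order $r\log r$ show that (a) is not necessary in general.

We write
\[
Q_n(x)\coloneqq\sum_yp_n(x,y)^3\deg(y).
\]
Since $\sum_yp_n(x,y)\deg(y)=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Q-lower}
Q_n(x)\ge p_{2n}(x,x)^2 .
\end{equation}
The next lemma gives an upper bound after averaging in time.

\begin{lem}\label{lem:cubes}
On any graph, $\sum_{4^k\le n<4^{k+1}}Q_n(o)\le Cb_k^2$ for all $k\ge1$.
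\end{lem}

\begin{proof}
Fix an integer $t\ge1$, and let $m$ range over $\{t,\dots,2t-1\}$ in all sums and maxima below. Put $F_x(m)=p_{2m}(o,x)$ and $D_x=\sum_m(F_x(m+1)-F_x(m))^2$. By symmetry of the heat kernel and the strong Markov property at the first even time at which the walk from $x$ is at $o$,
\[
\sum_mF_x(m)\le\Gamma_{2t}\le2\Gamma_t .
\]
Hence $\max_mF_x(m)\le2\Gamma_t/t+\sqrt{tD_x}$, and
\[
\sum_mF_x(m)^3\le\Big(\frac{8\Gamma_t^2}{t^2}+2tD_x\Big)\sum_mF_x(m)\le\frac{8\Gamma_t^2}{t^2}\sum_mF_x(m)+4t\,\Gamma_tD_x .
\]
We have $\sum_x\deg(x)\sum_mF_x(m)=t$. Moreover, as $\mu^2(1-\mu)^m\le m^{-2}$ on $[0,1]$,
\[
\sum_x\deg(x)D_x=\sum_m\int\mu^2(1-\mu)^{2m}\rho(d\mu)\le\sum_m\frac{a_m}{m^2}\le\frac{\Gamma_t}{t^2}.
\]
Therefore $\sum_mQ_{2m}(o)\le12\Gamma_t^2/t$. Jensen's inequality gives $Q_{2m+1}(o)\le Q_{2m}(o)$. It remains to take $t=4^k/2$ and $t=4^k$, and to use~\eqref{eq:bv}.
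\end{proof}

We also need the counterpart of Lemma~\ref{lem:cluster}.

\begin{lem}\label{lem:cluster3}
On a thin graph, the weight $w(x)\coloneqq1/\log(2+h(x))$ satisfies $\inf_xK_3w(x)>0$.
\end{lem}

\begin{proof}
Since $K_3w\ge w$, we may assume that $h(x)$ exceeds a large constant. By~\eqref{eq:lower}, \eqref{eq:LG} and~\eqref{eq:upper}, there are constants $0<c_1\le1\le c_2$ such that $\Gamma_{r^2}(x)\ge c_1r$ for integers $1\le r\le h(x)/\kappa$, and $\Gamma_n(x)\le c_2\sqrt n$ for $n\ge1$.

Let $1\le n\le h(x)$ and $r=\lceil(c_2+1)\sqrt n/c_1\rceil$. As $h(x)$ is large, $r\le h(x)/\kappa$. Hence
\[
r^2p_{2n}(x,x)\ge\Gamma_{r^2}(x)-\Gamma_n(x)\ge\sqrt n,
\]
and so $Q_n(x)\ge c/n$ by~\eqref{eq:Q-lower}. Up to time $h(x)$, a walk from $x$ stays in the set $\{h\le2h(x)\}$. Therefore
\[
K_3w(x)\ge\frac1{\log(2+2h(x))}\sum_{n=1}^{h(x)}Q_n(x)\ge c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
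(1) By~\eqref{eq:bv} and Lemma~\ref{lem:series}, (a) implies (b). Assume (b), so that $G$ is recurrent. Give a triple collision at time $n$ and vertex $y$ the weight $1/(\deg(y)^2\log(n+2))$. The expected total weight under $\PP_{\bar o}$ is $\sum_nQ_n(o)/\log(n+2)$, which is infinite by~\eqref{eq:Q-lower}. We show that, given the time and place of the first collision of a round, the expected weight collected in that round is at most $C$. This implies $\EE_{\bar o}[\cN]=\infty$, and Theorem~\ref{thm:general} then applies.

Suppose that the first collision of the round occurs at time $n$ at the vertex $x$. Then $d(o,x)\le n$. Put
\[
p_m^\circ(x,y)\coloneqq\frac{\PP_x(X_m=y,\ m<H_o^+)}{\deg(y)},\qquad s_m\coloneqq\sum_yp_m^\circ(x,y)^2\deg(y).
\]
We claim that $\sum_ms_m\le n+2$. For $x\ne o$ this follows from~\eqref{eq:res} with $B=V\setminus\{o\}$. For $x=o$ we have $s_0\le1$, and~\eqref{eq:reverse} gives $s_m=\PP_o(H_o^+=2m)/\deg(o)$ for $m\ge1$, which proves the claim. By~\eqref{eq:upper}, both $p_m^\circ(x,y)$ and $s_m$ are at most $C/\sqrt{m+1}$. Hence
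\[
\sum_{m\ge0}\sum_yp_m^\circ(x,y)^3\deg(y)\le\sum_{m\ge0}\frac{Cs_m}{\sqrt{m+1}}
\le\sum_{m<(n+2)^2}\frac C{m+1}+\frac C{n+2}\sum_{m\ge0}s_m\le C\log(n+2).
\]
By the strong Markov property, the expected weight of the round is at most the left side divided by $\log(n+2)$. This proves (1).

(2) As the degrees are bounded, the expected number of triple collisions is at most $C\sum_nQ_n(o)$. By Lemma~\ref{lem:cubes} this is at most $C+C\sum_kb_k^2$, which is finite by Lemma~\ref{lem:series}.

(3) By (1), it is enough to prove the finite triple collision property when (a) fails. In that case $\sum_kb_k^2/(k+1)<\infty$, by Lemmas~\ref{lem:series} and~\ref{lem:reverse}. Let $w$ be as in Lemma~\ref{lem:cluster3}, and let $n\ge2$. We split the sum below according to whether $h(x)<n^{1/4}$, and use Lemma~\ref{lem:near} and~\eqref{eq:upper}:
\[
\sum_xp_n(o,x)^3w(x)\le\frac C{\sqrt n}\,n^{1/4}\,n^{-3/2}\,\Gamma_n+\frac{CQ_n(o)}{\log n}\le Cn^{-5/4}+\frac{CQ_n(o)}{\log n}.
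\]
By Lemma~\ref{lem:cubes} and the bound on the degrees, $K_3w(o)\le C+C\sum_kb_k^2/(k+1)<\infty$. We conclude with Lemmas~\ref{lem:first} and~\ref{lem:cluster3}.
\end{proof}

\appendix

\section{Examples of thin graphs}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
We first show that a graph of bounded degree is thin if there is a non-empty set $S$ which contains all vertices of degree different from two and satisfies
\begin{equation}\label{eq:star}
|A\cap S|\le C|\partial A|\qquad\text{for all finite }A\subseteq V .
\end{equation}
A ball $B(x,r)$ with $r<h(x)$ consists of at most $2r+1$ vertices, all of degree two. This gives~\eqref{eq:LG}. For~\eqref{eq:ISO}, choose for each $x\in A$ with $0<h(x)<r$ a shortest path from $x$ to $S$. This path uses either an edge of $\partial A$ or an edge incident to $A\cap S$. All its vertices except the last have degree two, so a given edge is used by at most $2r$ of these paths. Therefore $|\{x\in A:h(x)<r\}|\le Cr(|\partial A|+|A\cap S|)$, and~\eqref{eq:star} gives~\eqref{eq:ISO}.

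(1) Let $S$ consist of $o$ and the vertices of degree at least three. A finite non-empty set $A$ spans at most $|A|-1$ edges of the tree. Only $o$ can have degree one, so
\[
|\partial A|\ge2+\sum_{x\in A}(\deg(x)-2)\ge1+|A\cap S\setminus\{o\}|\ge|A\cap S| .
\]

(2) Let $S$ be the vertex set of the base. The tooth attached to each vertex of $A\cap S$ contains an edge of $\partial A$, and the teeth are disjoint. This gives~\eqref{eq:star}.

(3) Let $S$ be the vertex set of the original graph. By non-amenability, at least $c|A\cap S|$ of the original edges join $A\cap S$ to $S\setminus A$. The path replacing each of them contains an edge of $\partial A$. This gives~\eqref{eq:star}.

(4) Let $G$ be thin, and let $G'=(V',E')$ have bounded degree and be roughly isometric to $G$. Primes refer to $G'$, and constants may depend on both graphs. There are Lipschitz maps $\Phi:V'\to V$ and $\Psi:V\to V'$ such that $\Psi\circ\Phi$ and $\Phi\circ\Psi$ are at bounded distance from the identity. Since the degrees are bounded, both maps have fibers of bounded size. With $S'=\Psi(S)$ we have $1+h'(x)\asymp1+h(\Phi(x))$. Condition~\eqref{eq:LG} for $G'$, with a larger constant, follows from $\Vol'(x,r)\le C\Vol(\Phi(x),Cr)$.

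For~\eqref{eq:ISO}, let $A'\subseteq V'$ be finite and put $A=\Psi^{-1}(A')$. The endpoints of an edge of $\partial A$ are mapped by $\Psi$ to a vertex in $A'$ and a vertex outside $A'$, at bounded distance from each other. Their images thus lie within bounded distance of an edge of $\partial A'$, and so $|\partial A|\le C|\partial A'|$. Now let $x\in A'$ with $h'(x)<r$. If $\Phi(x)\in A$, then $\Phi(x)$ lies in $\{y\in A:h(y)<Cr\}$, and there are at most $Cr|\partial A|$ such $x$. If $\Phi(x)\notin A$, then $\Psi(\Phi(x))\notin A'$, so $x$ lies within bounded distance of an edge of $\partial A'$. There are at most $C|\partial A'|$ such $x$. This proves~\eqref{eq:ISO} for $G'$.
\end{proof}

\end{document}
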